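# Optimal nondemolition measurement of a field quadrature among all quantum instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paris quantified the information–disturbance trade-off of a quadrature measurement by a state fidelity $F$ and a distribution fidelity $G$, and optimized it for Gaussian signals and Gaussian probes. We remove both restrictions. For any pure signal with unknown displacement, no quantum instrument outperforms his interferometer, provided that the probe is chosen freely. A Gaussian probe is never the right choice. In the weak regime the best probe reduces the disturbance by exactly a factor $2/\pi$, for every signal of finite variance. In the strong regime it reduces $1-G$ by a factor $4/\pi^2$ for Gaussian signals. All signals and instruments obey $G\le2\pi\sqrt{1-F}$, and the constant is sharp. For Gaussian signals the largest value of $F+G$ lies between $1.774$ and $1.775$, compared with $1.7697$ for Gaussian probes. For grid signals the corresponding values are at least $1.56$ and at most $1+o(1)$.

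## I. Introduction

A measurement that reproduces the quadrature distribution of an optical signal must alter the signal. Quantum nondemolition (QND) measurements allow one to choose how much accuracy is bought at the price of how much disturbance. It is then natural to ask for the best exchange that quantum mechanics permits.

Paris [1] realized a family of quadrature QND measurements with an interferometer, a probe beam, homodyne detection and feedback. He compared the output with the input through a state fidelity $F$, and the outcome statistics with the quadrature distribution through a distribution fidelity $G$. For Gaussian signals he maximized $F+G$ over squeezed vacuum probes. Non-Gaussian signals were left to numerical study [1,2], and a later analysis of alphabets of signals was also Gaussian [3].

Optimal trade-offs over all instruments are known in finite dimension [4,5], where the least disturbance for a given POVM has also been studied [6]. Optimal pointers are known for qubits [7]. For continuous variables, non-Gaussian operations improve the cloning of coherent states [8]. The closest precedent is Mišta's numerical demonstration that they improve the trade-off between output fidelity and coherent-state estimation fidelity [9]. That figure of merit involves both quadratures and is linear in the instrument, whereas $G$ involves one quadrature and is nonlinear. Among instruments that commute with the measured observable, positive Kraus operators are known to disturb least (see [10] and references therein). To our knowledge, the trade-off of [1] has not been optimized beyond Gaussian probes.

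Here we optimize it over all instruments, assuming neither the QND property nor covariance. The outcome has three parts:

1. The interferometer of [1] is optimal for every signal, and the problem reduces to a concave maximization over one probability density.
2. The optimal trade-off has explicit sharp asymptotics, and it obeys bounds that do not depend on the signal.
3. Every Gaussian probe can be improved in $F$ and $G$ simultaneously. For suitable signals the improvement is of order one.

Section II describes the scheme and proves its optimality. Section III treats weak and strong measurements and derives the universal bounds. Section IV deals with intermediate strengths, and Section V concludes.

## II. Homodyne interferometry with an arbitrary probe

### A. Fidelities

Let $\psi$ be the signal wave function and $\mu=|\psi|^2$ its quadrature density. If the signal were completely known, one could leave it untouched and draw a sample from $\mu$. As in [3,4,9], the device must therefore serve a family of inputs. We take the displaced signals

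$$\psi_{ab}(x)=e^{ibx}\psi(x-a),\qquad a,b\in\mathbb R .$$

For finite measures on the line, the Bhattacharyya coefficient is

$$B(m,m')=\int\sqrt{dm\,dm'}=\inf\sum_i\sqrt{m(I_i)\,m'(I_i)},$$

where the infimum runs over finite measurable partitions. We write $m_s$ for the translate of $m$ by $s$. An instrument with real outcomes turns $\psi_{ab}$ into an average output state $\varrho_{ab}$ and an outcome distribution $p_{ab}$. The fidelities of [1] are

$$F_{ab}=\langle\psi_{ab}|\varrho_{ab}|\psi_{ab}\rangle,\qquad G_{ab}=B(\mu_a,p_{ab})^2 .$$

Their averages over $|a|,|b|\le\ell$ are denoted by $\bar F_\ell$ and $\bar G_\ell$.

Besides its monotonicity in each argument, we use three standard properties of $B$.

* **(B1)** $B(\int m^u du,\int m'^u du)\ge\int B(m^u,m'^u)\,du$ and $B(\mu,\int m^u du)^2\ge\int B(\mu,m^u)^2du$. Both follow from the Cauchy–Schwarz inequality on each partition, after expanding the square in the second case.
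* **(B2)** $B(m*n,m'*n')\ge B(m,m')B(n,n')$. This is data processing under addition.
* **(B3)** For probability measures, $|m(I)-m'(I)|\le\sqrt{1-B(m,m')^2}$ for every set $I$.

In the scheme of [1], with probe $\psi_{\rm P}$ and internal phase $\theta$, the outcome $z$ multiplies the signal by $\varphi(z-x)$, where $\varphi(y)=\sqrt{\tan\theta}\,\psi_{\rm P}(-y\tan\theta)$. We call $\varphi$ the probe and put $k=|\varphi|^2$. The outcome density is $p=\mu*k$, and $F=\|\mu*\varphi\|^2$. Neither fidelity depends on $a$ or $b$.

At fixed $k$, the choice $\varphi=\sqrt k$ maximizes $F$. With $C(s)=\int\mu(u)\mu(u+s)\,du$, it gives

$$F[k]=\int C(s)B(k,k_s)\,ds=\langle\varphi,C*\varphi\rangle=\int|\hat\mu(t)|^2|\hat\varphi(t)|^2dt,\qquad G[k]=B(\mu,\mu*k)^2. \tag{1}$$

Here $\hat\mu$ is the characteristic function and $\hat\varphi$ is the unitary Fourier transform. The expressions involving $B$ make sense for any probability measure $k$. By (B1), both functionals are concave in $k$, so mixed probes give no advantage.

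Let $n_v$ be the centered normal density of variance $v$. A *Gaussian probe* is one for which $k$ is normal. For $\mu=n_1$ and $k=n_{s^2}$ one recovers the formulas of [1]:

$$F=\frac{\sqrt2\,s}{\sqrt{1+2s^2}},\qquad G=\frac{2\sqrt{1+s^2}}{2+s^2}. \tag{2}$$

### B. No instrument does better

**Theorem 1.** *For every signal there are numbers $\eta_\ell\to0$, depending only on the signal, with the following property. For every instrument and every $\ell$, some probability density $k$ satisfies*

$$\bar F_\ell\le F[k]+\eta_\ell,\qquad \bar G_\ell\le G[k]+\eta_\ell .$$

Averaging over phase space is a familiar device [8,11]. We carry it out on a finite window, which produces the probe explicitly.

*Proof.* Every instrument is described by an isometry $V:L^2(\mathbb R)\to L^2(\mathbb R;\mathcal K)$ and a projection-valued measure $E$ on an ancilla space $\mathcal K$ [12]. In these terms,

$$F_{ab}=\|\langle\psi_{ab}|V\psi_{ab}\rangle\|_{\mathcal K}^2,\qquad p_{ab}(I)=\|E(I)V\psi_{ab}\|^2 .$$

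*Truncation.* Put $L=\ell+\sqrt\ell$. Let $\chi$ and $\Pi$ project onto positions and momenta in $[-L,L]$, respectively. For $|a|,|b|\le\ell$ we have $\|\psi_{ab}-\Pi\chi\psi_{ab}\|\le\epsilon_\ell$, where $\epsilon_\ell\to0$ depends only on the tails of $\psi$ and $\hat\psi$.

Define $F',p',G'$ by replacing $V$ with $V\Pi\chi$. The triangle inequality, applied on each partition in the case of $G$, gives

$$F_{ab}\le F'_{ab}+2\epsilon_\ell,\qquad G_{ab}\le G'_{ab}+2\epsilon_\ell\qquad(|a|,|b|\le\ell). \tag{3}$$

*The probe.* The functions $e_x(y)=\sin[L(y-x)]/[\pi(y-x)]$ have squared norm $L/\pi$. Hence $t_x=\sqrt{\pi/L}\,Ve_x$ are unit vectors, and

$$V\Pi\chi\,\psi_{ab}=\sqrt{L/\pi}\int_{-L}^Le^{ibx}\psi(x-a)\,t_x\,dx .$$

Define the probability measures

$$J^x(I)=\|E(I)t_x\|^2,\qquad k(I)=\frac1{2L}\int_{-L}^LJ^x(I+x)\,dx .$$

*Distribution fidelity.* Plancherel's theorem in $b$ gives $\int p'_{ab}(I)\,db=2L\int_{-L}^L\mu(x-a)J^x(I)\,dx$. It follows that $\iint p'_{ab}(I+a)\,da\,db=4L^2(\mu*k)(I)$. By (B1),

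$$\iint_{\mathbb R^2}G'_{ab}\,da\,db\le4L^2G[k]. \tag{4}$$

*State fidelity.* Put $f_\xi(u)=\overline{\psi(u+\xi)}\,\psi(u)$. Plancherel's theorem now gives

$$\int F'_{ab}\,db=2L\int d\xi\,\Big\|\int_{-L}^Lf_\xi(x-a)\,t_x(x+\xi)\,dx\Big\|_{\mathcal K}^2 .$$

We expand the square and use two estimates. First, pairing the two factors that contain $\xi$ and applying Cauchy–Schwarz,

$$\int|f_\xi(x-a)f_\xi(y-a)|\,da\le C(x-y).$$

Second, for any partition, $|\langle v,v'\rangle|\le\sum_i\|E(I_i)v\|\,\|E(I_i)v'\|$. Cauchy–Schwarz in $\xi$ then yields

$$\int|\langle t_x(x+\xi),t_y(y+\xi)\rangle_{\mathcal K}|\,d\xi\le B(J^x,J^y).$$

Therefore

$$\iint_{\mathbb R^2}F'_{ab}\,da\,db\le2L\iint_{[-L,L]^2}C(x-y)B(J^x,J^y)\,dx\,dy\le4L^2F[k]. \tag{5}$$

For the last step, put $y=x+s$ and translate both measures by $-x$. By (B1) and monotonicity, the integral of $B$ over the allowed values of $x$ is at most $2L\,B(k,k_s)$.

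Equations (3)–(5) give the two bounds with error $2\epsilon_\ell+(L/\ell)^2-1$. Finally, convolve $k$ with a narrow Gaussian to obtain a density. This does not decrease $F[k]$, by (B2). It changes $\mu*k$ arbitrarily little in $L^1$, and hence changes $G[k]$ arbitrarily little. ∎

We may thus define the optimal trade-off by

$$G_{\rm opt}(F)=\sup\{G[k]:F[k]\ge F\},\qquad F_{\rm opt}(G)=\sup\{F[k]:G[k]\ge G\}.$$

These functions are concave, hence continuous, on $(0,1)$. By Theorem 1 they bound every instrument, both in the worst case over displacements and on average as $\ell\to\infty$. Below, the fidelities of a general instrument are understood in either sense, and it suffices to prove upper bounds for the functionals (1).

## III. Weak and strong measurements

We use the classical inequalities of Agmon and Carlson [13]:

$$\|g\|_\infty^2\le\|g\|\,\|g'\|,\qquad \|g\|_1^2\le2\pi\|g\|\,\|yg\|. \tag{6}$$

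Unlabelled norms are $L^2$ norms. Equality holds for $e^{-|y|}$ and $1/(1+y^2)$, respectively. These two functions give the best probe shapes in the two limits.

### A. The two ends of the trade-off

**Theorem 2.** *(a) If $\mu$ has finite variance $\sigma^2$, then as $F\to1$,*

$$G_{\rm opt}(F)\sim\frac{\|\psi\|_1^2}{\sigma}\sqrt{1-F}.$$

*(b) If $\mu$ is Gaussian, then as $G\to1$,*

$$F_{\rm opt}(G)\sim2^{3/4}\sqrt\pi\,(1-G)^{1/4}.$$

*In both cases the best Gaussian probe attains asymptotically $\sqrt{2/\pi}$ times the optimum.*

Equivalently, in (a) the disturbance $1-F$ at fixed $G$ is $2/\pi$ times its Gaussian value. In (b) the error $1-G$ at fixed $F$ is $4/\pi^2$ times its Gaussian value.

*Proof of (a).* The norm $\|\psi\|_1$ is finite by (6). We have $1-|\hat\mu(t)|^2\le\sigma^2t^2$, with asymptotic equality as $t\to0$.

Fix $0<\eta<1$ and choose $\delta$ such that $1-|\hat\mu|^2\ge(1-\eta)\sigma^2t^2$ for $|t|\le\delta$. Since $\mu$ is a density, $1-|\hat\mu|^2\ge c>0$ for $|t|>\delta$. Split $\varphi=\varphi_1+\varphi_2$ into these two frequency ranges, and put $\epsilon=1-F[k]$. By (1),

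$$\|\varphi_1'\|^2\le\frac{\epsilon}{(1-\eta)\sigma^2},\qquad\|\varphi_2\|^2\le\frac\epsilon c .$$

Minkowski's inequality gives $\sqrt p\le\|\varphi_1\|_\infty+(\mu*|\varphi_2|^2)^{1/2}$. Multiplying by $|\psi|$, integrating and using (6), we obtain

$$\sqrt{G[k]}\le\|\psi\|_1\Big[\frac{\epsilon}{(1-\eta)\sigma^2}\Big]^{1/4}+\sqrt{\epsilon/c}.$$

Letting $\epsilon\to0$ and then $\eta\to0$ proves the upper bound.

Conversely, $\varphi=\sqrt\kappa\,e^{-\kappa|y|}$ has $1-F\le\sigma^2\|\varphi'\|^2=\sigma^2\kappa^2$. As $\kappa\to0$, the function $p/\kappa\le1$ tends pointwise to $1$. Hence $G\sim\kappa\|\psi\|_1^2$, which attains the bound.

For a Gaussian probe of variance $s^2$, the limit $F\to1$ requires $s\to\infty$, and then $1-F\sim\sigma^2/4s^2$. Moreover $G\le\|\psi\|_1^2/(\sqrt{2\pi}\,s)$, with asymptotic equality for a centered probe. This gives the factor $\sqrt{2/\pi}$. ∎

*Proof of (b).* Rescale so that $\mu=n_1$; then $\|\mu\|^2=1/(2\sqrt\pi)$. Suppose that $1-G[k]\le\gamma$ with $\gamma\to0$. Then $h=\|\sqrt p-\sqrt\mu\|\le(1+o(1))\sqrt\gamma$.

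Take $f(x)=e^{-\alpha x^2}$ and put $\beta=\alpha/(1+2\alpha)$. Under $\mu$, the function $f$ has mean $\bar f=(1+2\alpha)^{-1/2}$ and variance $d^2=(1+4\alpha)^{-1/2}-(1+2\alpha)^{-1}$. Cauchy–Schwarz gives

$$\bar f\int k(y)(1-e^{-\beta y^2})\,dy=\int(f-\bar f)(\sqrt\mu-\sqrt p)(\sqrt\mu+\sqrt p)\le h(2d+h).$$

As $\alpha\to0$ we have $2d/(\beta\bar f)\to2\sqrt2$. Also, $1-e^{-\beta y^2}\ge\beta(1-\beta)y^2$ for $|y|\le1$. Given $\eta>0$, fix $\alpha$ sufficiently small. For all small $\gamma$ we then have

$$\int_{|y|\le1}y^2k\le(2\sqrt2+\eta)\sqrt\gamma,\qquad\int_{|y|>1}k=O(\sqrt\gamma).$$

Young's inequality gives $\sqrt{F[k]}\le\|\mu\|\,\|\varphi1_{|y|\le1}\|_1+\|\varphi1_{|y|>1}\|$. By (6),

$$\sqrt{F[k]}\le\Big[\sqrt\pi\,(2\sqrt2+\eta)^{1/2}\gamma^{1/4}\Big]^{1/2}+O(\gamma^{1/4}),$$

which proves the upper bound.

Conversely, let $g\ge0$ be even and compactly supported, with $\|g\|=1$ and $v=\|yg\|^2$. Take $\varphi(y)=s^{-1/2}g(y/s)$ with $s\to0$. Since $s^{-1}g(y/s)/\|g\|_1$ is an approximate identity, $F\sim s\|\mu\|^2\|g\|_1^2$.

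Let $Y,Y'$ be independent with density $k$. The ratio $R(z)=p(z)/\mu(z)=\mathbb E\,e^{zY-Y^2/2}$ satisfies $R\ge e^{-vs^2/2}$ by Jensen's inequality. Furthermore,

$$\int\mu(R-1)^2=\mathbb E\,e^{YY'}-1\sim v^2s^4/2 .$$

Consequently

$$1-G\le h^2=\int\frac{\mu(R-1)^2}{(1+\sqrt R)^2}\le(1+o(1))\frac{v^2s^4}{8}.$$

Thus $\liminf F_{\rm opt}(G)/(1-G)^{1/4}\ge8^{1/4}\|\mu\|^2\|g\|_1^2/\sqrt v$. Normalized truncations of $1/(1+y^2)$ bring $\|g\|_1^2/\sqrt v$ arbitrarily close to $2\pi$, which gives the stated constant.

For Gaussian probes, centering maximizes $G$, and (2) gives $F\sim2^{5/4}(1-G)^{1/4}$. ∎

### B. Bounds for all signals

**Theorem 3.** *For every signal and every instrument,*

$$G\le2\pi\sqrt{1-F},\qquad F\le\tfrac{16}3(1-G)^{1/4},\qquad F+G\le1.93 .$$

*The constant $2\pi$ and both exponents are optimal.*

*Proof.* Let $q$ be a probability density and $I$ an interval of length $|s|$. Then $q(I)$ is the difference between the masses that $q$ and $q_s$ assign to a suitable half-line. By (B3),

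$$q(I)\le\sqrt{1-B(q,q_s)^2}. \tag{7}$$

Let $\Phi$ be the distribution function of $p$. Let $X,X'$ be independent with density $\mu$, and put $U=\Phi(X)$ and $U'=\Phi(X')$. Since $p$ is a mixture of translates of $k$, Eq. (7) gives $|U-U'|^2\le1-B(k,k_{X-X'})^2$. Hence

$$F=\mathbb E\,B(k,k_{X-X'})\le1-\tfrac12\mathbb E(U-U')^2=1-\operatorname{Var}U .$$

Put $u_0=\mathbb EU$. For any $c>0$, Cauchy–Schwarz and the substitution $u=\Phi(x)$ give

$$G\le\int\mu\,[c+(\Phi-u_0)^2]\int_0^1\frac{du}{c+(u-u_0)^2}\le(c+1-F)\,\frac2{\sqrt c}\arctan\frac1{2\sqrt c}.$$

The choice $c=1-F$ yields the first bound. For $c=0.93$, the factor multiplying $c+1-F$ is below $1$, which yields the third.

For the second bound, let $w=|\hat\varphi|^2$ and $W(t)=\int_{-t}^tw$. Plancherel's theorem gives $B(w,w_t)\ge|\hat k(t)|$, where $\hat k$ is the characteristic function of $k$. By (7), for $t>0$,

$$W(t)^2\le1-|\hat k(2t)|^2\le2[1-\operatorname{Re}\hat k(2t)]\le8|1-\hat k(t)|.$$

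On the other hand, (B3) gives $|\hat\mu(t)|\,|1-\hat k(t)|\le\|\mu-p\|_1\le2\sqrt{1-G}$. Thus $|\hat\mu(t)|\le r^2/W(|t|)^2$, where $r=4(1-G)^{1/4}$. Under $w$, the variable $W(|t|)$ is uniform on $[0,1]$. By (1),

$$F\le\int_0^1\min(1,r^4/u^4)\,du\le\tfrac43r .$$

The exponents are optimal by Theorem 2. The signal $\psi(x)=\sqrt{2/\pi}/(1+x^2)$ has $\sigma=1$ and $\|\psi\|_1^2=2\pi$, so Theorem 2(a) shows that $2\pi$ cannot be lowered. ∎

The limiting value of $G/\sqrt{1-F}$ is therefore $4$ in the setting of [1]. It rises to $2\sqrt{2\pi}$ when the instrument is optimized, and to $2\pi$ when the signal is optimized as well.

## IV. Optimized QND measurement

### A. Gaussian probes are never optimal

**Theorem 4.** *For every signal and every Gaussian probe, there is another probe with strictly larger $F$ and strictly larger $G$.*

*Proof.* Let $k$ be normal with mean $y_0$ and variance $s^2$, and write $F,G$ for its fidelities. Since $\mu*k\ne\mu$, we have $G<1$. Choose a narrow density $k^{(1)}$ with $G_1=G[k^{(1)}]>G$, and choose $K>0$ with $K(G_1-G)>G$.

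Because $C$ is an even density,

$$\frac{(C*\varphi)(y)}{\varphi(y)}=\int C(t)\,e^{-t^2/4s^2}\cosh\frac{(y-y_0)t}{2s^2}\,dt\longrightarrow\infty\qquad(|y|\to\infty).$$

Hence $C*\varphi\ge(K+2)\varphi$ on some tail region $D$. For small $\eta>0$, put $\beta=1-(K+1)\eta$ and

$$k'=\beta k+K\eta\,k^{(1)}+\eta\,k1_D/k(D).$$

Concavity gives $G[k']\ge G+\eta[K(G_1-G)-G]>G$.

Also, $\sqrt{k'}\ge\sqrt\beta\,\varphi(1+\tau1_D)$, where $(1+\tau)^2=1+\eta/[\beta k(D)]$. Since $C\ge0$,

$$F[k']\ge\beta[F+2\tau(K+2)k(D)]=F+\eta[K+2-(K+1)F]+O(\eta^2).$$

This exceeds $F$ for small $\eta$. ∎

### B. Gaussian signals

We now return to the problem posed in [1], with $\mu=n_1$. The sum of the fidelities (2) is stationary when $u=s^2$ solves $(1+u)(2+u)^4=2u^3(1+2u)^3$. By Descartes' rule there is one positive root. It is $u\simeq1.43$ and gives $F+G\simeq1.7697$, the optimum of [1].

Put $g_v=\sqrt{n_v}$ and consider the probe

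$$\varphi_\star=\frac{g_3+g_{3/4}}{\sqrt N},\qquad N=2+\frac4{\sqrt5}. \tag{8}$$

When $\theta$ is set so that the vacuum corresponds to $v=3/2$, this is an equal superposition of two vacua squeezed by 3 dB in orthogonal directions.

**Theorem 5.** *For a Gaussian signal, the supremum of $F+G$ over all instruments satisfies*

$$1.774<\sup(F+G)<1.775 .$$

*The probe (8) has $F>0.8682$ and $G>0.9058$.*

*Proof of the upper bound.* By concavity and reflection symmetry, we may take $k$ even. Let $P=-i\,d/dy$, and define $A=e^{-P^2}$ and $M=e^{-y^2/9}$. Equation (1) reads $F=\langle\varphi,A\varphi\rangle$. With $f(z)=e^{-z^2/7}$, Cauchy–Schwarz gives

$$G\le\int\frac\mu f\int fp=c\,\langle\varphi,M\varphi\rangle,\qquad c=\frac7{\sqrt{45}} .$$

Thus $F+G\le\lambda$, where $\lambda$ is the top of the spectrum of $H=A+cM$ on even functions.

We first bound the rest of the spectrum. Write $H=T^\dagger T$ with $T\varphi=(A^{1/2}\varphi,\sqrt c\,M^{1/2}\varphi)$. The diagonal blocks of $TT^\dagger$ are at most $c$. Its off-diagonal part has eigenvalues $\pm\sqrt c\,s_j$, where $s_j$ are the singular values of $A^{1/2}M^{1/2}$.

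To find them, use Mehler's formula

$$e^{-\omega(P^2+y^2)}=e^{-\frac12y^2\tanh\omega}\,e^{-\frac12P^2\sinh2\omega}\,e^{-\frac12y^2\tanh\omega}.$$

After a dilation, $M^{1/2}AM^{1/2}$ has this form with $\sinh\omega=1/3$. Hence $s_j=\kappa^{j+1/2}$, where $\kappa=(\sqrt{10}-1)/3$ and $j=0,2,4,\dots$ on even functions. By the min–max principle, $H$ has at most one spectral point above

$$c+\sqrt c\,\kappa^{5/2}=1.494\ldots<3/2 .$$

We next evaluate $H$ on $\varphi_\star$. The Fourier transform that exchanges $y$ and $3P$ interchanges $A$ and $M$. It maps $g_v$ to $g_{9/(4v)}$, so it fixes $\varphi_\star$. We also have

$$\langle g_v,g_w\rangle^2=\frac{2\sqrt{vw}}{v+w},\qquad Mg_v=(v'/v)^{1/4}g_{v'},\quad \frac1{v'}=\frac1v+\frac49,$$

and $\varphi_\star^2=[n_3+n_{3/4}+(4/\sqrt5)\,n_{6/5}]/N$. In the state $\varphi_\star$, therefore,

$$\begin{aligned}
\langle A\rangle=\langle M\rangle&=\big(\sqrt{3/5}+\sqrt{6/7}+4\sqrt{3/19}\big)/N\simeq0.868298,\\
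\langle A^2\rangle=\langle M^2\rangle&=\big(\sqrt{3/7}+\sqrt{3/4}+4\sqrt{3/23}\big)/N\simeq0.782640,\\
\langle AM\rangle&=6\big(1/\sqrt{85}+1/\sqrt{73}+\sqrt{2/37}\big)/N\simeq0.725288 .
\end{aligned}$$

These give $\langle H\rangle\simeq1.774366$ and $\langle H^2\rangle\simeq3.148521$, so $\langle H^2\rangle-\langle H\rangle^2<1.5\times10^{-4}$.

The spectral information above implies $(H-\lambda)(H-3/2)\ge0$. Taking the expectation gives Temple's inequality [14]:

$$\lambda\le\langle H\rangle+\frac{\langle H^2\rangle-\langle H\rangle^2}{\langle H\rangle-3/2}<1.77492 .$$

*Proof of the lower bound.* The probe (8) has $F=\langle A\rangle$. Its outcome density is $p=\sum_ia_in_{v_i}$, with

$$(v_1,v_2,v_3)=(4,\,7/4,\,11/5),\qquad a_1=a_2=1/N,\quad a_3=1-2/N .$$

Put $R=p/n_{7/3}$, and let $\mathbb E$ denote expectation under $n_{7/5}$. Since $\mu\,n_{7/3}=(\sqrt{21}/5)\,n_{7/5}^2$, we have $G=(\sqrt{21}/5)(\mathbb E\sqrt R)^2$. Gaussian integration gives

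$$\bar R=\mathbb ER=\sqrt{35/27}\,\langle M\rangle\simeq0.988601,$$

$$\mathbb ER^2=\frac{7\sqrt5}3\sum_{i,j}\frac{a_ia_j}{\sqrt{7(v_i+v_j)-v_iv_j}}\simeq0.977894 .$$

Hence $\operatorname{Var}R<5.7\times10^{-4}$. The first component of $p$ alone gives $R\ge a_1\sqrt{7/12}>1/5$, so $(\sqrt R+\sqrt{\bar R})^2>2$. It follows that

$$\mathbb E\sqrt R=\sqrt{\bar R}-\frac{\mathbb E(\sqrt R-\sqrt{\bar R})^2}{2\sqrt{\bar R}}\ge\sqrt{\bar R}-\frac{\operatorname{Var}R}{4\sqrt{\bar R}} .$$

Thus $G\ge(\sqrt{21}/5)(\bar R-\tfrac12\operatorname{Var}R)>0.9058$, and $F+G>1.774$. ∎

The simple probe (8) therefore comes within $10^{-3}$ of the best that any instrument can achieve.

### C. Grid signals

Non-Gaussian signals were expected in [1] to behave much like Gaussian ones. Grid states, of the kind used in bosonic codes [15], show that this can fail.

Let $\nu_W$ be the distribution on the integers with weights proportional to $e^{-j^2/2W^2}$. Take $\psi=\sqrt\mu$ with $\mu=\nu_W*n_{\delta^2}$.

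**Theorem 6.** *As $W\to\infty$ and $\delta\to0$, we have $\min(F,G)\to0$ uniformly over Gaussian probes, so that $F+G\le1+o(1)$ for such probes. A grid probe achieves simultaneously*

$$F\ge\tfrac34-o(1),\qquad G\ge\tfrac{40}{49}-o(1).$$

*Proof.* Let the Gaussian probe have variance $s^2$ and any mean.

If $s\le1$, then $F\le\int C(t)e^{-t^2/8}dt$. This tends to zero because $C$ assigns mass $O(1/W)$ to every unit interval.

If $s\ge1$, then $\sum_jk(x+j)\le1+\max k\le2$ for every $x$. Let $Z$ be the set of points within $\sqrt\delta$ of an integer. Then $p(Z)\le4\sqrt\delta$, whereas $\mu(Z^c)\to0$. Hence $\sqrt G\le\sqrt{p(Z)}+\sqrt{\mu(Z^c)}\to0$.

Now take the grid probe $k=\nu_{W\sqrt{3/2}}*n_{3\delta^2/2}$. By (B2), each fidelity is at least the product of the corresponding fidelities of the lattice factors and of the Gaussian factors. By (2) with $s^2=3/2$, the Gaussian factors give $F=\sqrt3/2$ and $G=\sqrt{40}/7$. The lattice factors give Riemann sums that converge to the same values. Multiplying proves the claim. ∎

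## V. Conclusions

The interferometer of [1] reaches the optimal trade-off between state fidelity and distribution fidelity among all instruments, for any pure signal of unknown displacement. It does not do so with Gaussian probes. Weak measurements call for exponential probes, strong measurements of Gaussian signals for truncated Lorentzian probes, and grid signals benefit from grid probes. For a Gaussian signal the gain in $F+G$ is small, about $0.004$, and Theorem 5 shows that less than $10^{-3}$ remains to be gained. The gain is a constant factor at the two ends of the trade-off, and is of order one for grid signals.

We have not found a closed form for the whole optimal curve. The best constant in the second bound of Theorem 3 is located only between $2^{3/4}\sqrt\pi\simeq2.98$ and $16/3$. Our achievability results assume ideal detection and freely available probe states. The upper bounds apply to noisy devices as well.

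## References

[1] M. G. A. Paris, *Optimized quantum nondemolition measurement of a field quadrature*, arXiv:quant-ph/0203097.

[2] M. G. A. Paris, Fortschr. Phys. **51**, 202 (2003).

[3] M. G. Genoni and M. G. A. Paris, *Information/disturbance trade-off in continuous variable Gaussian systems*, arXiv:quant-ph/0601156.

[4] K. Banaszek, Phys. Rev. Lett. **86**, 1366 (2001).

[5] A.-L. K. Hashagen and M. M. Wolf, *Universality and optimality in the information-disturbance tradeoff*, arXiv:1802.09893.

[6] T.-A. Ohst, S. Schlösser and R. Uola, *The statistical disturbance bound of quantum measurements*, arXiv:2607.15874.

[7] R. Silva, N. Gisin, Y. Guryanova and S. Popescu, Phys. Rev. Lett. **114**, 250401 (2015).

[8] N. J. Cerf, O. Krüger, P. Navez, R. F. Werner and M. M. Wolf, Phys. Rev. Lett. **95**, 070501 (2005).

[9] L. Mišta, Jr., *Minimal disturbance measurement for coherent states is non-Gaussian*, arXiv:quant-ph/0510191.

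[10] N. Ogo and H. F. Hofmann, *Tight relation between the physical effects of a quantum measurement and the information gained about an observable*, arXiv:2606.05767.

[11] P. Busch, P. Lahti and R. F. Werner, *Measurement uncertainty relations*, arXiv:1312.4392.

[12] M. Ozawa, J. Math. Phys. **25**, 79 (1984).

[13] S. Agmon, *Lectures on Elliptic Boundary Value Problems* (Van Nostrand, 1965); F. Carlson, Ark. Mat. Astr. Fys. **25B**, No. 1 (1934).

[14] G. Temple, Proc. R. Soc. London A **119**, 276 (1928).

[15] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).
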